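\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oS}{\overline{S}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
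\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Triple points and Sarkisov links]{Triple points of Type ${\rm II}_2$ projections and Sarkisov links for prime $\mQ$-Fano threefolds of codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For seven classes of prime $\mQ$-Fano threefolds of codimension four, Takagi described the Sarkisov link from a point of maximal index, for general sections of a key variety subject to an extra condition. We determine the outcome for every prime $\mQ$-Fano threefold with these numerical data and every quotient point of maximal index. It is governed by the number $k$ of triple points of the projected exceptional divisor. If $k=0$, the link has the shape found by Takagi, and this covers all sections of the key variety in these classes. If $k>0$, the link ends with a contraction to a point of a Fano threefold with the Hilbert series of No.~872 or No.~1766, or it does not exist. All the values of $k$ that we allow do occur. Two of the seven classes turn out to contain birationally superrigid threefolds.
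\end{abstract}

\maketitle
\noindent 2020 \textit{Mathematics subject classification}: 14J45, 14E30

\tableofcontents

\section{\textbf{Introduction}}

\subsection{Background}

We work over $\mC$. A \textit{prime $\mQ$-Fano $3$-fold} is a $\mQ$-factorial terminal projective $3$-fold $X$ such that $-K_X$ is ample and generates $\Cl(X)$. We do not assume quasi-smoothness. We write $R(X)$ for the anticanonical ring, which is factorial.

Sarkisov links from Type I centres were worked out by Brown and Zucconi \cite{BZ} in codimension $3$, and by Campo \cite{Ca} for the Tom families of \cite{BKR} in codimension $4$. Abban and Okada \cite{AO} treated the remaining families of codimension $3$. Okada \cite{O} proved birational superrigidity in several classes of codimension $4$ that have no projection centre. He also expressed the expectation that a projection centre prevents superrigidity.

We consider the classes Nos.~501, 512, 550, 872, 577, 878 and 1766 of \cite{GRDB}, whose Type ${\rm II}_2$ projections were studied by Taylor \cite{Tay}. Takagi \cite{Tak1} constructed one family in each class, as weighted complete intersections in a key variety $\Pi_\mP$. In \cite[Thm.~1.3]{Tak2} he described the link from one specified point of maximal index. He assumes that the sections cutting out $X$ satisfy a condition $(\star)$, namely that they do not involve three particular coordinates, and that they are general subject to $(\star)$. For Nos.~872 and 1766, he does not reduce the general section to this case.

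This leaves open the special sections, the sections violating $(\star)$, and the $3$-folds in these classes that do not come from $\Pi_\mP$. We treat all of them together, without computer calculations.

\subsection{Main results}

We keep the type names of \cite{Tak2}. Set $(m,n)=(d-1,d+1)$ for Type~Dp and $(m,n)=(d+1,d+2)$ for Type~Div.
\[
\begin{array}{c|cccc|ccc}
 &\multicolumn{4}{c|}{\textbf{Type Dp}}&\multicolumn{3}{c}{\textbf{Type Div}}\\
\text{No.}&501&512&550&872&577&878&1766\\\hline
(d,m,n)&(7,6,8)&(6,5,7)&(5,4,6)&(4,3,5)&(4,5,6)&(3,4,5)&(2,3,4)\\
\text{indices}&2,3^4,8&3^3,5,7&2,3^3,4,6&3^5,5&2,3^3,5^2&3^4,4^2&2^2,3^5
\end{array}
\]
As in \cite{O}, a prime $\mQ$-Fano $3$-fold $X$ \textit{belongs to} a class if it has its numerical data. Thus its basket has the indices listed above, and $R(X)$ has generators of degrees $1,3,d,m,n,d+1,d+2,d+3$, nine relations of degrees $d+m+i$, $d+n+i$, $2d+3+i$ $(i=1,2,3)$, and Hilbert series
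\begin{equation}\label{eq:hilb}
\frac{1-\tau^{3n}}{(1-\tau)(1-\tau^3)(1-\tau^d)(1-\tau^m)(1-\tau^n)}
+\frac{\tau^{d+1}}{(1-\tau)^2(1-\tau^d)(1-\tau^{d+1})}.
\end{equation}
In \cite{Tak2}, primality is defined modulo numerical equivalence. This makes no difference here: torsion of prime order $\ell$ in $\Cl(X)$ requires the indices divisible by $\ell$ to add up to at least $16$ \cite[Prop.~2.9]{Pr}.

Let $\pp\in X$ be a $\frac1{d+1}(1,1,d)$-singularity. Let $\hf\colon\hX\to X$ be its Kawamata blow-up, with exceptional divisor $E\simeq\mP(1,1,d)$. We will see that $-K_{\hX}$ defines a morphism from $\hX$ to $\mP:=\mP(1,3,d,m,n)$. When this morphism is birational onto its image, we denote by $k$ the degree of the scheme of triple points of $E\to\mP$, defined in Section~\ref{sec:triple}.

\begin{thm}[\textbf{Sarkisov links for all members}]\label{thm:main}
Let $X$ be any prime $\mQ$-Fano $3$-fold belonging to one of the seven classes, and let $\pp\in X$ be any $\frac1{d+1}(1,1,d)$-singularity. Then $-K_{\hX}$ is nef and big. The anticanonical model $\oX$ of $\hX$ is a hypersurface of degree $3n$ in $\mP$ or, for No.~$1766$ only, a double cover of a sextic in $\mP$. Exactly one of the following holds.
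\begin{enumerate}
\item $k=0$. The Sarkisov link starting from $\hf$ exists and has the following form.

\noindent\textup{\textbf{Type Dp:}} It consists of one flop, one flip, and a fibration over $\mP^1$ in del Pezzo surfaces of degree $1$.

\noindent\textup{\textbf{Type Div:}} It consists of one flop and the contraction of a divisor to a smooth conic on a complete intersection $Y_{4,d+1}\subset\mP(1^4,2,d)$.

\item $k=1$ and $X$ belongs to No.~$501$, $512$, $550$, $577$ or $878$. The link exists. After a flop and possibly some flips, it contracts a divisor to a point of index $j$, with discrepancy $1/j$, on a prime $\mQ$-Fano $3$-fold $Y$.

\noindent\textup{\textbf{Type Dp:}} $j=3$, and $Y$ has the Hilbert series of No.~$872$.

\noindent\textup{\textbf{Type Div:}} $j=2$, and $Y$ has the Hilbert series of No.~$1766$.

\item $X$ belongs to No.~$872$ with $k=1$, or to No.~$501$ with $k=2$. The morphism $\hX\to\oX$ contracts a divisor, and no Sarkisov link starts from $\hf$.

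\item $X$ belongs to No.~$1766$, and either $k=1$ or $\oX$ is a double cover. If $\hX\to\oX$ contracts a divisor, there is no link. Otherwise the link exists and ends with the contraction of a divisor to a point of index $3$ on a prime $\mQ$-Fano $3$-fold with the Hilbert series of No.~$1766$.
\end{enumerate}
\end{thm}

The next theorem says that, for sections of the key variety, the shape of the link in \cite[Thm.~1.3]{Tak2} requires neither generality, nor $(\star)$, nor quasi-smoothness.

\begin{thm}[\textbf{Sections of the key variety}]\label{thm:key}
In Theorem~\ref{thm:main}, suppose that $X$ is a weighted complete intersection in $\Pi_\mP$ of the multidegree used in \cite{Tak2}. Then case $(1)$ holds for every choice of $\pp$.
\end{thm}

Outside the key variety, the other outcomes cannot be avoided.

\begin{thm}[\textbf{Existence and superrigidity}]\label{thm:ex}\leavevmode
\begin{enumerate}
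\item Each of the seven classes has a quasi-smooth member with $k=1$, and No.~$501$ has a quasi-smooth member with $k=2$.
\item Every quasi-smooth member of No.~$501$ with $k=2$ is birationally superrigid. There are also quasi-smooth birationally superrigid members of No.~$872$.
\end{enumerate}
\end{thm}

In particular, a projection centre does not prevent superrigidity. Theorems~\ref{thm:main} and \ref{thm:ex} give the following at once.

\begin{cor}
No quasi-smooth member of No.~$512$, $550$, $577$ or $878$ is birationally rigid. A quasi-smooth member of No.~$501$ is birationally rigid if and only if $k=2$.
\end{cor}

We do not decide rigidity in case (4), nor for all members of No.~872 with $k=1$. We also do not extend the finer description in \cite{Tak2} of the singularities along the link of a general member.

The parametrization \eqref{eq:param} and the determinantal ideal below come from \cite{Tay,Tak1}, and Subsection~\ref{subsec:k0} reworks the $s_{123}$-chart of \cite{Tak2}. What we add is the study of triple points, where that ideal is too small, and a discrepancy argument that replaces the assumption of generality. Some of our examples may overlap with the cluster families of Coughlan and Ducat \cite{CD}; we have not compared them.

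\medskip
\noindent\textbf{Notation.} We set $r=d+1$, $\epsilon=n-m$, $A=-K_{\hX}$ and $\oR=\bigoplus_jH^0(\hX,jA)$. Then $\Cl(\hX)=\mZ A\oplus\mZ E$, and
\[
2n=m+d+3,\qquad A^3=\tfrac1{dm},\qquad A^2E=\tfrac1d,\qquad AE^2=-\tfrac rd .
\]
The coordinates $z,t,y,u,v,s_1,s_2,s_3$ have degrees $1,3,d,m,n,r,r+1,r+2$. We put $P=\mC[z,t,y]$ and $R=P[u,v]$. Divisors keep their names under small modifications.

\section{\textbf{Projection from $\pp$}}

\subsection{The anticanonical model}

\begin{prop}\label{prop:proj}
For suitable coordinates, $z,t,y,u,v$ lie in $\oR$ and define a morphism $\phi\colon\hX\to\mP$. In particular, $A$ is nef and big. One of the following holds.
\begin{enumerate}
\item[(a)] $\oR=R/(F)$, where $F$ has degree $3n$ and contains $v^3$. Moreover $E=\Proj B$, where $B=\mC[z,s,y]$ and $\deg s=1$, and on $E$ we have
\begin{equation}\label{eq:param}
t=s^3+bs,\qquad u=p_1s+p_2s^2,\qquad v=p_3s+p_4s^2
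\end{equation}
for forms $b,p_1,p_2,p_3,p_4\in P$ of degrees $2,m-1,m-2,n-1,n-2$.
\item[(b)] $X$ belongs to No.~$1766$, and $\phi$ has degree $2$ onto a sextic.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1.} We may assume that $\pp$ is the $s_1$-point. The slice $s_1=1$ of the affine cone is smooth at $\pp$. Let $\nu=r\ord_E$ be the weighted order on it, and let $B$ be the associated graded ring, a polynomial ring with weights $1,1,d$. A form $f$ of degree $j$ has $\nu(f)\equiv j \bmod r$. It lies in $\oR$ exactly when $\nu(f)\ge j$, and then $f|_E$ is its part of weight $j$. Hence all coordinates of degree at most $r$, other than $s_1$, lie in $\oR$.

The space $B_1$ is spanned by the weight $1$ parts of the coordinates of degrees $1$ and $d+2$. For Type~Dp these are $z,s_2$. For Type~Div they are $z,v,s_2$, and we claim that $\nu(z)=1$.

Suppose not. Then the only monomials of degree $2d+4$ that can have $\nu=2$ are $v^2$, $vs_2$, $s_2^2$, $s_1s_3$ and, if $d=2$, $s_1^2y$. Their weight $2$ parts span $B_2$, which has dimension $3$ (or $4$ if $d=2$). So the relations of $X$ restrict to multiples of a single quadric on the line $\mP(v,s_2)$. Then $X$ has a point of index $d+2$, a contradiction.

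Thus, after changing $v$ and $s_2$ for Type~Div, we have $v\in\oR$, and $B_1$ has the basis $z,s$, where $s$ is the initial form of $s_2$.

\textit{Step 2.} Since $X$ contains neither the $s_2$-point nor the $s_3$-point, there are relations $\rho_2$ and $\rho_3$ containing $s_2^2$ and $s_3^2$. They have no term that is cubic in the $s_i$. Indeed, the candidates $s_1^3,s_1^3z,s_1^2s_2$ have initial forms $1,z,s$, which nothing can cancel. Modulo $(z,t,y,u,v)$, we therefore have $\rho_3=s_3^2$ and $\rho_2=s_2^2+cs_1s_3$. So these five forms have no common zero off $E$.

Now take the parts of $\rho_3$ and $\rho_2$ of weights $4$ and $2$. They show that $s$ and the weight $2$ part of $s_3$ vanish at any common zero on $E$. These two elements and the five restrictions generate $B$, so there is no such zero.

\textit{Step 3.} The image of $\phi$ has degree $3n/\deg\phi$, and $R(X)$ has no relation of degree less than $d+m+1=2n-2$. Hence either (b) holds or $\deg\phi=1$. Assume the latter. By Kawamata--Viehweg vanishing,
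\[
h^0(jA)=h^0(-jK_X)-\sum_{i\ge1}\dim B_{j-ir}.
\]
So the Hilbert series of $\oR$ is the first term of \eqref{eq:hilb}, and $\oR=R/(F)$.

\textit{Step 4.} For $d\ge3$, the third generator of $B$ comes from a coordinate of degree $d$, which we call $y$. Suppose first that $m>3$. If $t|_E$ did not contain $s^3$, then $t$ would vanish on the curve $E\cap\{z=0\}$, after subtracting a multiple of $y$ when $d=3$. The divisor $\{z=0\}\subset\hX$ is prime, so this would give $3A^3\ge1/d$, that is, $m\le3$.

Suppose that $m=3$. Then $12A$ (No.~872) or $6A$ (No.~1766) is Cartier on $\hX$, hence on $\oX$. So $\oX$ misses the $v$-point, which has index $5$ or $4$, and $z,t,y,u$ have no common zero. For $d=2$, it follows that $y$ does not vanish at the singular point of $E$, so again $B=\mC[z,s,y]$. In both classes, one of $t|_E,u|_E$ contains $s^3$, and we may assume that $t|_E$ does.

After adding a multiple of $z$ to $s$ and an element of $\mC[z,y]$ to $t$, we have $t=s^3+bs$ on $E$. Then $B=P\oplus Ps\oplus Ps^2$. Subtracting elements of $P$ from $u$ and $v$ gives \eqref{eq:param}.

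Finally, every $A$-trivial curve meets $E$, and the $v$-point is not on $\phi(E)$. If it were on $\oX$, it would give a point of index $n$ on $X\setminus\{\pp\}$. There is no such point.
\end{proof}

Let $\hg\colon\hX\to\oX=\Proj\oR$ be the anticanonical morphism, and put $\oE=\hg(E)$. We use the two-ray game \cite{Co}. If $\hg$ contracts a divisor, there is no link from $\hf$. Otherwise the link exists, since after the flop we run an ordinary minimal model program.

\begin{lem}\label{lem:double}
In case \textup{(b)}, if $\hg$ contracts no divisor, then the link ends with a copy of $\hf$.
\end{lem}

\begin{proof}
Let $\rho\in R$ be the sextic. The forms $z$ and $y-cz^2$ are prime in $R(X)$, which has no relation of degree less than $6$. Hence $\rho$ is irreducible modulo each of them. In particular, no coordinate change makes $\rho$ the sum of a quadric in $t,u$ and a form in $z,y$. Completing squares, we may therefore assume that $\rho$ has degree one in one of $t,u,v$, with coefficient in $\mC[z,y]$. By Nagata's criterion, $R/(\rho)$ is factorial.

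The covering involution $\iota$ is a pseudo-automorphism of $\hX$, and it follows that $E+\iota E$ is proportional to $A$. So $\iota$ exchanges the two ends of the two-ray game.
\end{proof}

From now until the end of Section~\ref{sec:link}, we assume (a). Then $\hg$ is not an isomorphism, because $E$ and $\{s_1=0\}$ are disjoint while any two surfaces in $\mP$ meet. Its nontrivial fibres are curves, because they meet $E$ and $\hg|_E$ is finite.

\begin{lem}\label{lem:div}
We have $u|_E=0$ if and only if $\hg$ contracts a prime divisor $G\sim mA-E$. If $u|_E\ne0$, then $E\to\oE$ is an isomorphism outside a finite set, and $\hg$ is either small or contracts a prime divisor $G\sim2mA-2E$.
\end{lem}

\begin{proof}
We have $A^2(mA-E)=0$, and $|mA-E|\ne\emptyset$ if and only if $u|_E=0$. This gives the first assertion. In general, a contracted divisor has class $e(mA-E)$ with $e\ge1$, and $\oX$ has transversal Du Val singularities along its image. A component $C$ of a general fibre satisfies $-2\le G\cdot C=-eE\cdot C$. If $e\ne1$, then $e=2$, the fibre is $C$, and $E\cdot C=1$. So $E\to\oE$ is an isomorphism over a general point of $\hg(G)$.
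\end{proof}

\subsection{Singularities of the affine cone}

Let $V=\{F=0\}\subset\mA^5$ and $\oS=\oX\cap\{z=0\}$.

\begin{lem}\label{lem:cone}
The variety $V$ is canonical. A $\mC^*$-invariant exceptional divisor over $V$ of discrepancy $0$ is either the valuation given by the grading, or the cone over a $\hg$-exceptional divisor. Moreover, $V$ has multiplicity at most $2$ outside the origin.
\end{lem}

\begin{proof}
By equivariant resolution, it suffices to consider invariant divisorial valuations $w$ of $\mC(V)=\mC(\oX)(z)$. Such a $w$ restricts on $\mC(\oX)$ to $c\ord_\Delta$, with $c\in\mZ_{\ge0}$. It is monomial in $z$ and a local equation of $\Delta$. A generator of $\omega_V$ is $\omega_0\wedge dz$, where $\omega_0$ is a rational $3$-form on $\oX$ with divisor $-\oS$. Hence $w$ has log discrepancy
\[
c\,(1+a(\Delta,\oX))+\lambda,\qquad\lambda:=w(z)-c\ord_\Delta\oS .
\]
Here $\lambda=w(f)/\deg f\ge0$ for any form $f$ not vanishing on the centre of $\Delta$. If $c=0$, then $w$ is the grading and $\lambda=1$. If $c>0$, the log discrepancy is at least $1$, with equality only if $c=1$, $\lambda=0$ and $\Delta$ is a divisor on $\hX$.

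If $V$ had multiplicity at least $3$ along an orbit, blowing up that orbit would give a divisor of discrepancy at most $0$ with a one-dimensional centre. The centres found above have dimension $0$ or $2$.
\end{proof}

\section{\textbf{Triple points}}\label{sec:triple}

\subsection{The ideal of $\oE$}

This subsection applies to any map $R\to B$ of the form \eqref{eq:param}. Let $I$ be its kernel, and let $J=(p_1,\dots,p_4)\subset P$. We regard $B$ as the cubic algebra $P[s]/(\chi)$, where $\chi(s)=s^3+bs-t$. For $w=w_0+w_1s+w_2s^2$ in a base change of $B$, let $Nw$ be its norm and $w^\#$ its adjugate, so that $ww^\#=Nw$. We identify $w$ with its column of components. Put
\begin{gather*}
\alpha=u-p_1s-p_2s^2,\qquad\beta=v-p_3s-p_4s^2\qquad\text{in }B[u,v],\\
\Phi(\alpha,\beta)=(N\alpha,\ \alpha^\#\beta,\ \alpha\beta^\#,\ N\beta).
\end{gather*}
Let $\fa\subset R$ be the ideal of the eight components of $\Phi(\alpha,\beta)$. The identity
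\begin{equation}\label{eq:det}
\det(xw,xw',w'')=\det(w,w',x^\#w'')
\end{equation}
shows that $\fa$ is the ideal of maximal minors of $(\alpha,s\alpha,s^2\alpha,\beta,s\beta,s^2\beta)$. This matrix presents the $R$-module $B$, so $\fa\subset I$.

The entries of the matrix generate the ideal $(u,v,J)$. It defines the \textit{scheme of triple points} $T\subset\mP$, where $B$ needs three generators. We let $k$ be its degree, so that a complete intersection of type $(i,j)$ in $\mP(1,3,d)$ has $k=ij/(3d)$. Note that
\begin{equation}\label{eq:cube}
\fa\subset(u,v,J)^3 .
\end{equation}

Let $D_1,D_2,D_3,D_4$ be the minors $\det(\alpha,\beta,w)$ for $w=s\alpha,s^2\alpha,s\beta,s^2\beta$. They have degree at most $2$ in $u,v$. Expanding $\det(\alpha,\beta,\beta\alpha-\alpha\beta)=0$ gives a relation of degree $3m+d$:
\begin{equation}\label{eq:syz}
p_3D_1+p_4D_2-p_1D_3-p_2D_4=0 .
\end{equation}
Let $M=\sum PD_i$, and let $M'\subset I$ consist of the elements of degree at most $2$ in $u,v$.

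\begin{lem}\label{lem:ideal}
Suppose that the cokernel of $R\to B$ is supported in codimension at least $2$ in $\Spec P$. Then $I=\fa+M'$, the relation \eqref{eq:syz} generates the $P$-linear relations among the $D_i$, and
\[
M'/M\simeq\Ext^2_P(P/J,P)(-3m-d).
\]
In particular, $I=\fa$ if $J$ has height at least $3$. The same holds with $\mC$ replaced by a discrete valuation ring containing $\mC$.
\end{lem}

\begin{proof}
The coefficients of $N(\lambda\alpha+\mu\beta)$ lie in $\fa$ and have leading terms $u^3,3u^2v,3uv^2,v^3$. Hence $I=\fa+M'$, where $M'$ is the kernel of a map $P^6\to B$ with the same image as $R$. So $M'$ is reflexive of rank $3$.

Consider a geometric point of $\Spec P$ where this map is surjective. The span of the $D_i$ is unaffected by affine changes of $u,v$ and by the choice of the generator $s$. So at this point we may assume that $\beta=v-s$ and $\alpha=u-cs^2$, with $c=0$ or $1$. If $c=1$, the quadratic parts of the $D_i$ span $u^2,uv,v^2$. If $c=0$, the $D_i$ span $u,u^2,uv$. In both cases the $D_i$ generate $M'$ at the point.

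The module $P^4/P(p_3,p_4,-p_1,-p_2)$ is torsion free of rank $3$, since $J$ has height at least $2$. It is therefore isomorphic to $M$, and $M'=M^{**}$. Dualizing $0\to M^*\to P^4\to P\to P/J\to0$ gives the formula.
\end{proof}

Suppose in addition that the saturation of $J$ is a complete intersection $(g_1,g_2)$. Write
\begin{equation}\label{eq:ab}
\alpha=u-g_1\alpha_1-g_2\alpha_2,\qquad\beta=v-g_1\beta_1-g_2\beta_2,
\end{equation}
where $\alpha_i,\beta_i$ now denote homogeneous elements of $Ps+Ps^2$. The $3\times4$ matrix
\begin{equation}\label{eq:mat}
(\alpha,\ -\beta,\ \beta\alpha_1-\alpha\beta_1,\ \beta\alpha_2-\alpha\beta_2)
\end{equation}
annihilates $U=(v,u,g_1,g_2)$, even if the entries of $U$ are treated as independent variables over $P$. So its vector of signed maximal minors is $Q\cdot U$, for a quadratic form $Q$ in $U$ with coefficients in $P$. As an element of $R$, it has degree $3m+d-\deg g_1-\deg g_2$.

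\begin{lem}\label{lem:Q}
In this situation, $I=\fa+(Q)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ideal}, the module $M'/M$ is cyclic, generated in degree $\deg Q$. Write $\det(\alpha,\beta,\beta\alpha_i-\alpha\beta_i)=\mathbf c_i\cdot(D_1,\dots,D_4)$. Up to sign, $g_1\mathbf c_1+g_2\mathbf c_2$ is the coefficient vector of \eqref{eq:syz}. The two determinants are $\pm g_2Q$ and $\pm g_1Q$, so $Q\in M'$. The $D_i$ have no relation of degree less than $3m+d$. Hence $Q\in M$ would imply $g_2\mid\mathbf c_1$ and $g_1\mid\mathbf c_2$, and so $J\subset(g_1g_2)$. Thus $Q$ generates $M'/M$.
\end{proof}

\subsection{The possible values of $k$}

\begin{prop}\label{prop:k}
The scheme $T$ is empty or is a complete intersection of type $(3k,d)$ in $\mP(1,3,d)$.
\begin{enumerate}
\item If $u|_E=0$, then $X$ belongs to No.~$501$ with $k=2$, or to No.~$872$ or $1766$ with $k=1$.
\item If $u|_E\ne0$, then $k\le1$, and $k=0$ for No.~$872$. Moreover $\hg$ is small, except possibly for No.~$1766$ with $k=1$.
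\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $I=(u,N\beta)$, and we may write $F=N\beta+uF'$. Since $\hg^*\oE=E+G$, adjunction shows that the conductor of $E\to\oE$ is $G|_E$. The form $\partial F/\partial u$ vanishes on $G$, because $V$ is singular along the cone over $\hg(G)$. So $F'|_E$ lies in the conductor ideal.

This ideal is generated in $B$ by $c=(\partial N\beta/\partial v)|_E/\chi'(s)$. The components of $\beta^\#$ restrict on $E$ to $c(s^2+b)$, $cs$ and $c$, so they generate it over $P$. Hence
\[
F\equiv\delta u^2\bmod(u,v,J)^3,\qquad\deg\delta=3n-2m .
\]
By Lemma~\ref{lem:cone}, $\delta$ has no zero on $T=\{u=v=p_3=p_4=0\}$. In particular, $T$ is finite.

Suppose that $3\nmid m$. Then $T$ contains a point fixed by $\mu_3$. For Nos.~550 and 577, this is the $t$-point. For Nos.~512 and 878, the line $z=0$ in $\mP(1,3,d)$ is fixed by $\mu_3$, and one of $p_3,p_4$ vanishes on it. The form $\delta$ vanishes at such a point, a contradiction. So $3\mid m$, and then $\{\deg p_3,\deg p_4\}=\{m,d\}$.

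(2) Lemma~\ref{lem:ideal} applies by Lemma~\ref{lem:div}. Assume that $T\neq\emptyset$. Since $T$ is finite, $z$ does not divide all the $p_i$. Whenever $J$ has saturation $(g_1,g_2)$, Lemma~\ref{lem:Q} gives
\begin{equation}\label{eq:delta}
F\equiv\delta Q\bmod\fa,\qquad\deg\delta=3\epsilon-d+\deg g_1+\deg g_2 .
\end{equation}
By \eqref{eq:cube} and Lemma~\ref{lem:cone}, $\delta$ has no zero on $T$, and $Q$ has multiplicity exactly $2$ along $T$.

Suppose first that some $p_i$ of degree $d$ involves $y$ or, when $d=3$, is not divisible by $z$. Call it $g_2$. Then $P/(g_2)$ is a polynomial ring with weights $1,3$, and we take for $g_1$ the greatest common divisor of the other $p_i$ in it. If $3\nmid\deg g_1$, then $g_1$ and $\delta$ both vanish at the point $z=g_2=u=v=0$. So $\deg g_1=3k$ with $k\in\mZ$. By the degrees of the $p_i$, either $k=1$, or $k=2$ and $X$ belongs to No.~501. In the latter case, and for No.~872 with $k=1$, the degrees force $p_1=p_2=0$, which is excluded.

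In the remaining case, $d\ne3$ and $T$ contains the $y$-point.

For Type~Div, the $p_i$ of degree $3$ then involves $t$. We call it $g_1$ and define $g_2\in\mC[z,y]$ as a greatest common divisor. By \eqref{eq:delta}, $d$ divides $6+\deg g_2$. For $d=2$, this gives $\deg g_2=2$ and $k=1$. For $d=4$, the other $p_i$ are scalar multiples of $z^4$ and of $z(cy+c'z^4)$ modulo $g_1$. So $\deg g_2\in\{1,4,5\}$, a contradiction.

For Type~Dp, \eqref{eq:param} does not involve $y$, so the coefficients of $F$ as a polynomial in $y$ lie in $I$. Since $I_3=0$, the coefficient of $y^3$ vanishes. By Lemma~\ref{lem:cone} at the $y$-point, $F$ contains a term $y^jww'$ with $w,w'\in\{z,t,u,v\}$. The weights allow only $y^2u^2$, with $d=5$. The coefficient of $y^2$ is then a nonzero multiple of $u^2$ modulo $z$, so $z$ divides $p_1$ and $p_2$. It also divides $p_3$ and $p_4$ for degree reasons, a contradiction.

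Finally, the least degree of an element of $I$ is $2m+n-2$ if $k=0$, and $3m-3$ if $k=1$. This exceeds $2m$, except for No.~1766 with $k=1$. So $\hg$ is small by Lemma~\ref{lem:div}.
\end{proof}

\begin{rem}
In \cite[Sec.~4.4]{Tak2}, smallness is deduced from the quasi-smoothness of $\oS$. That argument is not available for Nos.~501 and 872. There $z$ divides $p_1$ and $p_2$, so $\oS$ passes through a double point of $\oE$, at which $V$ is singular.
\end{rem}

\section{\textbf{Sarkisov links --Proof of Theorem~\ref{thm:main}--}}\label{sec:link}

In this section $\hg$ is small, so $\oX$ is terminal and $k\le1$.

\subsection{The end of the link}

Let $h\in I$ be a nonzero form of least degree. It is irreducible, since $I$ is prime. On $\hX$, write $\dv(h)=E+E'$. Put
\[
\sV=R[I/h]\subset R[1/h],\qquad\sA=\sV/(F/h).
\]

\begin{lem}\label{lem:end}
Suppose that $\sV$ is Gorenstein and nonnegatively graded, that $\sV_0$ is $\mC$ or $\mC[x]$, and that $\omega_\sV$ is free on a generator of degree $3n+1-\deg h$. Then $E\not\subset E'$, and
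\[
\sA=\bigoplus_{i\in\mZ}H^0(\hX\setminus E',iA).
\]
If $\sV_0=\mC$, the link ends by contracting the prime divisor $E'$, and $\sA$ is the anticanonical ring of the target $Y$. If $\sV_0=\mC[x]$, the link ends with a fibration over $\mP^1$, whose generic fibre has anticanonical ring $\sA\otimes_{\mC[x]}\mC(x)$.
\end{lem}

\begin{proof}
Let $\Omega$ be the standard volume form on $\mA^5$, which has degree $3n+1$. On $\Spec R[1/h]$, the generator of $\omega_\sV$ is a constant multiple of $h^j\Omega$, and its degree gives $j=-1$. So, on the normalization of $\Spec\sV$, the pull-back of $K_{\mA^5}+V$ is
\[
K+(\text{conductor})+\dv(F/h).
\]
The pair $(\mA^5,V)$ is plt, by Lemma~\ref{lem:cone} and inversion of adjunction \cite[Thm.~5.50]{KM}. Every divisor in $\{h=0\}$ maps into the cone over $\oE$, so it is exceptional over $\mA^5$. Its coefficient above is a nonnegative integer less than $1$, hence $0$. Therefore $\sV$ is normal, and $\Spec\sA$ is the strict transform of $V$. It is normal by \cite[Prop.~5.51]{KM}, and crepant over $V$ by adjunction.

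By Lemma~\ref{lem:cone}, the only possible exceptional divisor of $\Spec\sA\to V$ is the grading valuation. But its centre is $\Spec\sA_0$, which has dimension at most $1$. So there is no exceptional divisor. The nonempty divisor $\{h=0\}\subset\Spec\sA$ is therefore the strict transform of the cone over $\oE$, and $h$ generates $I$ along it. This proves the first assertions.

Since $\sA$ has no element of negative degree, $E'$ is not big. So it spans the second boundary ray of the effective cone of $\hX$, and its Iitaka dimension is $\dim\sA_0$. Its class is primitive, so it is a prime divisor when this dimension is $0$. The remaining assertions follow.
\end{proof}

In the divisorial case, $\Cl(Y)=\Cl(\hX)/\mZ E'$ is generated by $-K_Y$. Let $\theta$ be the discrepancy of $E'$ over $Y$. We will use the following three facts.
\begin{itemize}
\item A form in $\sA_j$ has a pole of order at most $j\theta$ along $E'$, with equality exactly when it does not vanish on the image of $E'$.
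\item The forms without a pole are those of $\oR$.
\item The elements of $I/h$ have at most simple poles.
\end{itemize}

\subsection{The case $k=0$}\label{subsec:k0}

Here $I=\fa$, and we take $h=D_1$, of degree $2m+n-2$. Its quadratic part $u(p_4u-p_2v)$ is nonzero, because $p_2=p_4=0$ would give $T\ne\emptyset$.

Introduce variables $x_0,x_1,x_2,x_3$ of degrees $2-\epsilon,1,\epsilon,1+\epsilon$, and put
\begin{gather*}
c=b+x_1^2+x_0x_2,\qquad l(s)=x_2s+x_3,\qquad q(s)=s^2+x_1s+c,\\
\Theta_1=p_3-p_4x_1-p_1x_2-p_2x_3,\qquad\Theta_2=\chi(x_1)+x_0\,l(x_1).
\end{gather*}

\begin{lem}\label{lem:chart}
We have $\sV=P[x_0,\dots,x_3]/(\Theta_1,\Theta_2)$, and $c,x_0,\dots,x_3\in I/h$.
\end{lem}

\begin{proof}
Call the right-hand side $\sV'$. The polynomial $\Theta_1$ is irreducible, since the $p_i$ are coprime. The sequence $\chi(x_1),l(x_1),\Theta_1$ is regular: the first two elements define $\Spec B\times\mA^2$, on which $\Theta_1=p_3-p_4s-(p_1-p_2s)x_2\neq0$. As $\Theta_2$ is linear in $x_0$, it follows that $\sV'$ is a domain of dimension $5$.

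In $\sV'[s]$ we have $\chi=(s-x_1)q-x_0l$. Put $\lambda=-p_2s-p_1-p_2x_1$ and $\mu=p_2x_2-p_4$. Define $u,v\in\sV'$ by
\[
\alpha=(s-x_1)\lambda+x_0\mu,\qquad\beta=l\lambda+q\mu .
\]
The coefficients of $s$ and $s^2$ on the two sides agree because $\Theta_1=0$. Modulo $\chi$ we obtain
\begin{equation}\label{eq:rel}
(s-x_1)\beta=l\alpha,\qquad q\alpha=x_0\beta .
\end{equation}
So $\alpha,\beta,s\alpha$ span an ideal of $B\otimes_P\sV'$, and $\fa\sV'=h\sV'$.

Over $R[1/h]$, the elements $\alpha,\beta,s\alpha$ form a basis of the cubic algebra. Express $s\beta$ and $s^2\alpha$ in this basis, and compare the characteristic polynomial of $s$ with $\chi$. This gives $c,x_i\in I/h$ satisfying \eqref{eq:rel} and $\Theta_2=0$. The equation $\Theta_1=0$ is \eqref{eq:syz} divided by $h$.

The resulting map $\sV'\to R[1/h]$ respects $u$ and $v$, because \eqref{eq:rel} determines them. It is injective for dimension reasons, and its image is $R[I/h]$.
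\end{proof}

The equation $\Theta_2$ eliminates $t$. So $\sV=\mC[z,y,x_0,\dots,x_3]/(\Theta_1)$, and $\omega_\sV$ is generated in degree $3+2\epsilon=3n+1-\deg h$. The form $F/h$ has degree $2+2\epsilon$, and Lemma~\ref{lem:end} applies.

\subsubsection{\textbf{Type Dp}}
The form $p_3$ contains $y$, since the $y$-point is not in $T$. So $\Theta_1$ eliminates $y$, and $\sV=\mC[x_0][z,x_1,x_2,x_3]$. The link ends with a fibration whose generic fibre is a sextic in $\mP(1,1,2,3)$, that is, a del Pezzo surface of degree $1$.

\subsubsection{\textbf{Type Div}}
The link ends with
\[
Y=\{F/h=\Theta_1=0\}\subset\mP(z,x_0,x_1,x_2,x_3,y)=\mP(1^4,2,d),
\]
of bidegree $(4,d+1)$. Since $\oR_1=\mC z$, every nonzero linear combination of $x_0,x_1,x_2$ has a simple pole along $E'$. Hence $\theta=1$, and the image of $E'$ spans the plane $z=y=x_3=0$. The quadric $c$ has at most a simple pole, so it vanishes on this image. The image is therefore the conic $x_1^2+x_0x_2=0$.

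\subsubsection{\textbf{Flips}}
Let $X^+\to\oX$ be the flop of $\hg$, on which $-E$ is relatively ample. Over a local index one cover of $\oX$, the divisor $E$ becomes Cartier \cite[Lem.~5.1]{Ka1}. For a birational morphism with fibres of dimension at most $1$ and $R^1\sO=0$, relatively nef line bundles are relatively generated \cite[Sec.~3.4]{VdB}. Hence the components of $(a,\xi,\eta,\zeta)=\Phi(\alpha,\beta)$, viewed as sections of sheaves $\sO(jA-E)$, have no common zero on $X^+$.

These sections satisfy the equations \eqref{eq:sigma} of the Appendix. They also satisfy the linear relation coming from $F\in\fa$, in which $\zeta$ has a nonzero constant coefficient. By \eqref{eq:rank}, $a=\xi_2=\eta_2=0$ would imply $\xi=0$, then $\eta=0$, and then $\zeta=0$. So $a,\xi_2,\eta_2$ have no common zero. Their values of $j$ are $3m$, $2m+n-2$ and $m+2n-2$. Therefore
\[
H=(m+2n-2)A-E
\]
is nef on $X^+$, and is trivial on every curve in $\{a=\xi_2=0\}$.

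For Type~Div, $H=A+E'$ is the pull-back of $-K_Y$. So there is no flip.

For Type~Dp, $AE'^2=(2d-4)/d\ne0$ on $\hX$, hence also on $X^+$. So there is at least one flip. The sections $a,\xi_2$ span a pencil in $|E'|$. Its base curves on $X^+$ include the flipping curves and are all $H$-trivial, so they are all flipped at the first step. After this step, any base curve is a flipped curve, on which $E'$ is positive. Thus $E'$ is nef, and there is exactly one flip.

\subsection{The case $k=1$}

Here $\deg g_1=3$ and $\deg g_2=d$. We take $h=Q$, of degree $3m-3$. Let $\Sigma=\Spec\sS$ be as in Lemma~\ref{lem:sigma}, with $a,\xi,\eta,\zeta$ of degrees $3,3+\epsilon,3+2\epsilon,3+3\epsilon$.

By \eqref{eq:det}, there is a $P$-linear map $L=(L_1,\dots,L_4)$ such that $L(\Phi(\alpha,\beta))$ is the vector of signed maximal minors of \eqref{eq:mat}, for arbitrary $\alpha,\beta$. Treat $U$ as a vector of independent variables, and define $\alpha(U),\beta(U)$ by \eqref{eq:ab}. We claim that
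\begin{equation}\label{eq:inv}
L\bigl(\Phi(\alpha(U),\beta(U))\bigr)=Q(U)\,U,\qquad
\Phi\bigl(\alpha(L\sigma),\beta(L\sigma)\bigr)=Q(L\sigma)\,\sigma\quad(\sigma\in\Sigma).
\end{equation}
The first identity is the definition of $Q$. It suffices to check the second at a general point $\sigma=a\Phi(1,x)$, where $U=L\sigma\ne0$. The matrix \eqref{eq:mat} for the pair $(1,x)$ annihilates $U$, which means that $\beta(U)=x\alpha(U)$. So $\Phi(\alpha(U),\beta(U))$ is proportional to $\sigma$, and applying $L$ gives the factor.

\begin{lem}
We have $\sV=\sS/(L_3-g_1,L_4-g_2)$, and the two equations form a regular sequence.
\end{lem}

\begin{proof}
Call the right-hand side $\sV'$. It is an $R$-algebra via $v=L_1$ and $u=L_2$. By \eqref{eq:inv}, $\sV'[1/Q]=R[1/Q]$ and $\Phi(\alpha,\beta)=Q\cdot(a,\xi,\eta,\zeta)$. The ring $\sS$ is Cohen--Macaulay of dimension $7$. So it suffices to show that the locus $\{Q=0\}\subset\Spec\sV'$ has dimension at most $4$. This locus maps into the cone over $\oE$, and we cover it by four pieces.

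First, the fibre over the origin lies in a fibre of $\Sigma\to\Spec P$, which has dimension $4$.

Second, consider a nonzero point of the cone over $T$. There $Q$ has multiplicity $2$, so the quadratic form $Q(U)$ is nonzero. By \eqref{eq:inv}, $L$ does not vanish identically on the corresponding fibre of $\Sigma$, which is irreducible. This piece has dimension at most $1+3$.

Third, the subset $\{a=\zeta=0\}\subset\Sigma$ has dimension $5$. Each of its components is a cone over $\Spec P$ dominating it, so it contains the zero section, on which $L_3-g_1\ne0$. This piece has dimension at most $4$.

Fourth, consider points with $a\ne0$ over a point where $U\ne0$; the case $\zeta\ne0$ is symmetric. The element $x=\xi/a$ solves $x\alpha=\beta$, and $U=aL(\Phi(1,x))$ then determines $a$. If solutions $x$ exist, they form an affine space whose dimension is the length of the fibre of $\Spec B\to\mA^5$. This length is at most $2$, and it is $1$ outside a set of dimension at most $1$. This piece has dimension at most $4$.
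\end{proof}

Thus $\sV$ is positively graded and Gorenstein. By Lemma~\ref{lem:sigma}, $\omega_\sV$ is generated in degree $4+3\epsilon=3n+1-\deg Q$. By Lemma~\ref{lem:end}, the link ends with a prime $\mQ$-Fano $3$-fold $Y$ with Hilbert series
\[
\frac{1+\tau^{2+\epsilon}+\tau^{3+\epsilon}+\tau^{2+2\epsilon}+\tau^{3+2\epsilon}+\tau^{5+3\epsilon}}
{(1-\tau)(1-\tau^3)(1-\tau^{1+\epsilon})(1-\tau^{1+2\epsilon})}.
\]
This is \eqref{eq:hilb} for No.~872 if $\epsilon=2$, and for No.~1766 if $\epsilon=1$.

Let $j$ be the least degree in which $\sA\ne\oR$. The Hilbert series give $j=2$ for Nos.~577 and 878, and $j=3$ otherwise. They also give $\dim\sA_j/\oR_j=1$. So we may choose generators of $\sA$ such that the ratio of pole order to degree is $1/j$ for one generator of degree $j$, and is smaller for all the others. Hence $\theta=1/j$, and $E'$ is contracted to the corresponding coordinate point, which has index $j$.

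Together with Propositions~\ref{prop:proj} and \ref{prop:k} and Lemmas~\ref{lem:double} and \ref{lem:div}, this proves Theorem~\ref{thm:main}. \qed

\section{\textbf{Sections of the key variety --Proof of Theorem~\ref{thm:key}--}}

We write the coordinates of $\Pi_\mP$ in boldface, and use its equations as listed in \cite[A.1]{Tak2}. They are quadratic forms in the nine coordinates $\mathbf u_i,\mathbf p_j,\mathbf s_l$. Let $\Lambda$ be the locus where these nine vanish. At a point of $X\cap\Lambda$, the affine cone over $X$ would have embedding dimension at least $8$. Since $X$ is terminal, $X\cap\Lambda=\emptyset$.

\subsection{Case (b) does not occur}
For No.~1766, the plane spanned by the weight $3$ coordinates of $X$ misses $\Lambda$. So $\mathbf s_1,\mathbf p_3,\mathbf u_1$ are coordinates on it. The sextic relation restricts to the smooth conic $\mathbf s_1\mathbf u_1=\mathbf p_3^2$ on this plane. Hence it involves $s_1$ for every choice of coordinates.

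\subsection{General pairs}
Take a general $X$ satisfying $(\star)$, which means that its sections do not involve the $\mathbf s_l$. Let $\pp$ be the $\mathbf s_1$-point. By the first assertions of \cite[Thm.~1.3]{Tak2}, this pair satisfies our hypotheses. The coordinates other than the $\mathbf s_l$ restrict to elements of $R$. The first, second and seventh equations of $\Pi_\mP$ give
\[
\mathbf u_1=\mathbf p_1s+\mathbf p_2s^2,\qquad\mathbf u_2=\mathbf p_3s+\mathbf p_4s^2\qquad\text{on }E .
\]
At a point of $T$, the elements $1,s,s^2$ are linearly independent, so all $\mathbf u_i$ and $\mathbf p_j$ vanish. Setting $\mathbf s_l=0$ would give a point of $X\cap\Lambda$. Hence $k=0$.

The pairs $(X,\pp)$ form an irreducible family. For Type~Dp this is clear, since $\pp$ is unique. For Type~Div, it suffices to check that the $\mu_r$-fixed locus of $\Pi_\mP\setminus\Lambda$ is irreducible. On this locus $(\mathbf s_1,\mathbf p_3,\mathbf u_1)=(\lambda^2,\lambda\mu,\mu^2)\ne0$. There is no further equation if $d\ge3$. If $d=2$, there is only the linear equation
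\[
\lambda^3\mathbf t_2-\lambda^2\mu\,\mathbf t_{124}+\lambda\mu^2\mathbf t_{125}-\mu^3\mathbf t_{135}=0 .
\]

The Kawamata blow-up exists in families, and $H^1(\hX,jA)=0$ for $j\ge0$. So the coordinates, the equation $F$ and the normal form \eqref{eq:param} extend over any local deformation of a pair. The condition $T=\emptyset$ is open, so a general pair has $k=0$.

\subsection{Arbitrary pairs}
Deform a given pair to a general one over a discrete valuation ring $\sO$. In the special fibre, $T$ is finite and $E\to\oE$ is birational. In the generic fibre, $k=0$. Hence, over $\sO[z,t,y]$, the cokernel of $R\to B$ is supported in codimension at least $2$, and $J$ has height $3$. By Lemma~\ref{lem:ideal}, $F\in\fa$, and this remains true in the special fibre. By \eqref{eq:cube} and Lemma~\ref{lem:cone}, $T$ is empty there. \qed

\section{\textbf{Examples and superrigidity --Proof of Theorem~\ref{thm:ex}--}}

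The Hilbert series determines the basket \cite{Fl}, so we need not compute baskets. We use two further facts.

\smallskip
\noindent(I) \textit{If a linear system embeds an open subset of $\mA^4$, then its general member has trivial class group.} Indeed, for a normal projective variety of dimension at least $4$, the class group restricts isomorphically to a general member of an ample base point free system \cite{RS}. Apply this to the normalized closure of the image.

\smallskip
\noindent(II) \textit{Suppose that a weighted projective $3$-fold has $\omega=\sO(-1)$, and that its section $\{z=0\}$ is irreducible with trivial generic isotropy. Then the $3$-fold is terminal at each quasi-smooth point of this section.} Indeed, the isotropy group $\mu_\rho$ acts faithfully and with determinant $1$ on the tangent plane of the section. So the point has type $\frac1\rho(1,c,-c)$, with $c$ prime to $\rho$.

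\subsection{Examples without a link}\label{subsec:nolink}

Let $m=3$ or $6$, and $d=m+1$. Take $\Sigma$ over $\mC[z,t]$ with $b=0$, and give $a,\xi,\eta,\zeta$ the degrees $m,m+2,m+4,m+6$. Let $X$ be cut out in $\Proj\sS$ by general forms of degrees $m$ and $m+6$. They eliminate $\xi_2$ and $\zeta$. By Lemma~\ref{lem:sigma}, $\omega_X=\sO(-1)$, and $X$ has the generators, relations and Hilbert series of No.~872 or No.~501.

The variety $\Sigma$ is smooth where $a\ne0$ or $\zeta\ne0$. Where $\eta_2\ne0$, the equations
\[
\eta_0\eta_2=\eta_1^2-\zeta\xi_2,\quad t\eta_2^2=\eta_0\eta_1+\zeta\xi_1,\quad
\xi_0\eta_2=-\xi_1\eta_1-\xi_2\eta_0,\quad a\eta_2=\xi_1^2-\xi_0\xi_2
\]
eliminate $\eta_0,t,\xi_0,a$. The case $\xi_2\neq0$ is symmetric. So $\Sigma$ is smooth off its zero section, which $X$ misses.

By \eqref{eq:rank}, the only base point of the two linear systems on $X$ is the $\eta_2$-point $\pp$. There $z,\eta_1,\xi_1$ are orbifold coordinates. By Bertini's theorem, $X$ and $X\cap\{z=0\}$ are quasi-smooth. By (II), $X$ is terminal.

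On the $4$-fold cut out by the first form, $\{za\ne0\}$ is open in $\mA^4$, with coordinates $t,a,\xi_0,\xi_1$. By (I), $X\cap\{za\neq0\}$ has trivial class group. The divisor $\{a=0\}\subset\Sigma$ is integral, since on its dense subset $\zeta\ne0$ it is given by $N\eta=0$. On it, both linear systems are free where $z\ne0$ and have images of dimension at least $2$. So $X\cap\{a=0,\,z\ne0\}$ is integral, and $X$ is prime.

The last displayed equation gives $a|_E=0$. By Proposition~\ref{prop:k}, $k=m/3$.

\subsection{Examples with $k=1$ and a link}

Consider any class other than No.~872. We unproject a divisor in a nodal $3$-fold, following the strategy of \cite{BKR,Pa,Tay}. In \eqref{eq:param}, take $b=-z^2$ and general forms $p_i\in(t,y)$. Then $J=(t,y)$.

\textit{Step 1: the surface $\oE$.} If $s,s',s''$ are the roots of $\chi$, then $u(s')-u(s'')=(s'-s'')(p_1-p_2s)$, and similarly for $v$. So the double points of $E\to\mP$ are parametrized by
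\[
Z=\{p_1-p_2s=p_3-p_4s=0\}\subset E .
\]
The equation of degree $d$ eliminates $y$. The other becomes $t\,e(z,s)=0$, with $\deg e=m+n-d-5$. The form $e$ is general, except that for No.~501 it is $z$ times a general linear form. Thus $Z$ is reduced, and $s'\ne s''$ on it.

Hence $E\to\mP$ is an embedding, apart from transversal double points and one triple point with pairwise transversal branches. These points have trivial isotropy. So the $y$-point is the only orbifold point of $\oE$.

\textit{Step 2: the hypersurface.} Let $\oX$ be a general member of $I_{3n}$. By Lemma~\ref{lem:Q}, $I_{3n}$ generates $I$ where $z\ne0$. It also contains $N\alpha$, $N\beta$ and one component of each of $\alpha^\#\beta$ and $\alpha\beta^\#$, multiplied by powers of $t$. Where $z=0$ and $t\ne0$, a nonzero $w$ with $w^\#=0$ has all three components nonzero. So, by \eqref{eq:sigma}, $I_{3n}$ is free on the blow-up of $I$ over $\{(z,t)\ne0\}$.

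By Bertini's theorem, $\oX$ is quasi-smooth on this open set, apart from finitely many nodes at smooth points of $\oE$ and the multiple points of $\oE$. At a double point, the quadratic part of $F$ is a general member of a free system of type $(1,1)$, so the point is a node. At the triple point, the three tangent planes define three skew lines in $\mP^3$. The rows of \eqref{eq:mat} are the planes joining $U$ to these lines. So $Q(U)$ defines the smooth quadric through the lines, and this point is also a node.

On $z=t=0$ we have $N\beta=v^3$, so the base locus lies in the line $\mP(u,y)$. For Nos.~501, 878 and 1766, the member $uN\alpha$ or $yN\alpha$ leaves at most the two coordinate points. For the other classes, $\partial F/\partial t$ restricts on the line to a nonzero multiple of $y^3$ or $u^3$. The coordinate points are dealt with by the following monomials of $F$:
\[
\begin{array}{c|cccccc}
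\text{No.}&501&512&550&577&878&1766\\\hline
y\text{-point}&y^3t&y^3t&y^3t&y^3v&y^4t&y^4v\\
u\text{-point}&u^4&u^3y&u^3v&u^3t&u^3t&u^4
\end{array}
\]
The same arguments show that $\oS$ is quasi-smooth away from the nodes, hence integral. By (II), $\oX$ is terminal.

\textit{Step 3: the class group.} The subsystem $Q\cdot R_{3+3\epsilon}$ embeds $\{zQ\ne0\}$, so (I) applies to this open set. On the integral hypersurface $\{Q=0\}$, the system $I_{3n}$ has an image of dimension at least $2$. To see this, use $D_1R_4$ for No.~577 and $N\alpha\cdot R_{3\epsilon}$ otherwise. So the residual divisor to $\oE$ in $\oX\cap\{Q=0,\,z\ne0\}$ is integral. Therefore $\oS$ and $\oE$ generate $\Cl(\oX)$.

\textit{Step 4: unprojection.} Let $\hX\to\oX$ be the small resolution of the nodes on which the strict transform of $\oE$ is relatively ample. At each node, the branches of $\oE$ belong to one ruling. So this transform is $E=\mP(1,1,d)$, and $E|_E=\sO(-r)$ by adjunction. The nef divisor $rA+E$ contracts exactly $E$, to a point $\pp$ of a prime $\mQ$-Fano $3$-fold $X$.

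Filter $R(X)$ by the spaces $H^0(jA+iE)$ with $0\le i\le j/r$. By Kawamata--Viehweg vanishing, the associated graded ring is $\oR\oplus\bigoplus_{i\ge1}Bs_1^i$. Hence $X$ has Hilbert series \eqref{eq:hilb}, and $\pp$ is a $\frac1r(1,1,d)$-singularity. Moreover, $R(X)$ is generated over $R$ by lifts $s_i$ of $s^{i-1}s_1$. The relations are $F$, six relations linear in the $s_i$, and three quadratic ones. The last nine have the required degrees.

It remains to see that $F$ is redundant. Put $\gamma=s_1s^2+s_2s+s_3+bs_1$. The six linear relations are the components of $\alpha\gamma=\Lambda_1$ and $\beta\gamma=\Lambda_2$, for some $\Lambda_i\in B[u,v]$. For degree reasons, $\beta\Lambda_1-\alpha\Lambda_2=cF$ with $c\in\mC$. If $c=0$, then $\alpha$ divides $\Lambda_1$. This gives $\gamma=\Lambda_1/\alpha$ and $s_1\in\oR$, which is absurd. So $X$ belongs to the class, and $k=1$. This proves Theorem~\ref{thm:ex}(1).

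\subsection{Superrigidity}

We use the exclusion methods of \cite{CPR}, much as in \cite{O}. Let $X$ be any quasi-smooth member of No.~501 with $k=2$, or the member of No.~872 from Subsection~\ref{subsec:nolink}. Then $(-K_X)^3=\frac1{24}$ or $\frac2{15}$, respectively.

The forms $z,t,u,s_1$ have no common zero on $X$. For No.~872 they are $z,t,a,\eta_2$, and this follows from \eqref{eq:rank}. For No.~501, the form $\delta$ in the proof of Proposition~\ref{prop:k}(1) has degree $12$. So $T$ misses the $y$-point, and $F$ contains $y^3t$. Hence $\hg$ is an isomorphism over the $y$-point, which is the only point of $\oX$ with $z=t=u=0$. Its preimage lies on $E$, so $z,t,u$ vanish together only at $\pp$.

In particular, $|-\ell K_X|$ is free, where $\ell=24$ or $15$, respectively.

By the Noether--Fano--Iskovskikh inequality, it suffices to show that $(X,\frac1\mu\sH)$ is canonical for every movable system $\sH\subset|-\mu K_X|$. A curve in the smooth locus is not a non-canonical centre, since $(-K_X)^3<1$. At a smooth point that is such a centre, $\sH^2$ has multiplicity greater than $4\mu^2$ \cite{Co}. This is impossible, since $\ell(-K_X)^3\le2$.

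If a non-canonical centre contains a singular point $\qq$ of index $\rho$, then $\ord_{E_\qq}\sH>\mu/\rho$, where $E_\qq$ is the exceptional divisor of the Kawamata blow-up $\varphi$ \cite{Ka2}. For $\qq=\pp$, the transform of $\sH$ would be negative on the fibres of $G\to\hg(G)$, which contradicts movability.

Every other singular point has type $\frac1\rho(1,1,\rho-1)$ with $\rho\le3$, so $E_\qq^3=\rho^2/(\rho-1)$. It suffices to show that
\[
H_\qq=-\varphi^*K_X-(\rho-1)(-K_X)^3E_\qq
\]
is nef, because the square of the transform of $\sH$ would be negative on it. Nefness follows if there are forms with finitely many common zeros, all satisfying $\ord_{E_\qq}/\deg\ge(\rho-1)(-K_X)^3$.

\smallskip
\noindent\textbf{No.~501.} For $\rho=2$, take the forms of degree $24$ vanishing at $\qq$, which have order at least $1$. For $\rho=3$, take $z$, $s_1$ and a nonzero combination of $t^2,u$ vanishing at $\qq$. Their orders are at least $\frac13,\frac23,1$, so their ratios are at least $\frac1{12}$.

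\smallskip
\noindent\textbf{No.~872.} At a point of index $3$ we have $z=\xi_0=\xi_1=\eta_0=\eta_2=0$, $a\eta_1=t\xi_2^2$ and $\eta_1^2=\zeta\xi_2$. Since $\xi_2$ is a general combination of $t$ and $a$, this forces $a\ne0$. In the chart $a=1$, the surface $z=0$ is given by
\[
\xi_0^3+e_1(t)\xi_1^3+e_2(t)\xi_0\xi_1+e_3(t)=0 .
\]
Here $e_1=t-c$, where $c$ is the coefficient of $\xi_1\eta_2$ in the expression for $\zeta$, and $e_3$ does not depend on $c$. So $\qq$ lies at a simple root $t_0$ of $e_3$ with $e_1(t_0)\ne0$.

The curve $C=\{z=t-t_0a=0\}$ is integral. Indeed, in this chart it is a nodal cubic or three lines permuted by $\mu_3$, and it meets $a=0$ only at $\pp$. We have $-K_X\cdot C=\frac25$. The coordinates $z,\xi_1,\xi_0$ have orders $\frac13,\frac13,\frac23$ along $E_\qq$, so the strict transform $\widetilde C$ satisfies $E_\qq\cdot\widetilde C=\frac32$. Hence
\[
H_\qq\cdot\widetilde C=\tfrac25-\tfrac4{15}\cdot\tfrac32=0 .
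\]
The forms $z$ and $t-t_0a$ have ratio $\frac13>\frac4{15}$, so $H_\qq$ is nonnegative on all other curves. This completes the proof of Theorem~\ref{thm:ex}. \qed

\section*{\textbf{Appendix}}
\renewcommand{\thethm}{A.\arabic{thm}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{thm}{0}
\setcounter{equation}{0}

\subsection*{A twisted cone over $\mP^1\times\mP^1\times\mP^1$}

Let $P$ be $\mC[z,t,y]$ or $\mC[z,t]$, and let $B=P[s]/(\chi)$. Let $\sS$ be the $P$-algebra generated by $a$, $\zeta$ and the components of $\xi=\xi_0+\xi_1s+\xi_2s^2$ and $\eta=\eta_0+\eta_1s+\eta_2s^2$, subject to
\begin{equation}\label{eq:sigma}
\xi^\#=a\eta,\qquad\eta^\#=\zeta\xi,\qquad\xi\eta=a\zeta .
\end{equation}
These are the classical equations for elements of rank one in the Freudenthal triple system of $B$. Every $\Phi(\alpha,\beta)$ satisfies them. On $\Sigma=\Spec\sS$, the open sets $a\ne0$ and $\zeta\neq0$ are parametrized by $a\Phi(1,x)$ and $\zeta\Phi(x,1)$.

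Multiplication by a nonzero element $w_0+w_1s$ has rank at least $2$. So in every fibre of $B$,
\begin{equation}\label{eq:rank}
w^\#=0\ \text{ and }\ w_2=0\quad\Longrightarrow\quad w=0 .
\end{equation}

\begin{lem}\label{lem:sigma}
The ring $\sS$ is a Gorenstein domain. It is free over $P[a,\zeta,\xi_2,\eta_2]$, with basis $1,\xi_0,\xi_1,\eta_0,\eta_1,\xi_0\eta_1$. All fibres of $\Sigma\to\Spec P$ are irreducible of dimension $4$.
\end{lem}

\begin{proof}
Modulo $a,\zeta,\xi_2,\eta_2$ and the variables of $P$, the equations generate the ideal
\[
(\xi_0,\xi_1)^2+(\eta_0,\eta_1)^2+(\xi_0\eta_0,\ \xi_1\eta_1,\ \xi_0\eta_1+\xi_1\eta_0).
\]
The quotient is a Gorenstein Artinian ring with the stated basis. By the graded Nakayama lemma, these six elements generate $\sS$ as a module.

Over the geometric generic point of $\Spec P$, the algebra $B$ splits. There \eqref{eq:sigma} defines the cone over the Segre variety $\mP^1\times\mP^1\times\mP^1$, which has degree $6$. So the module has rank $6$ and is free, and $\sS$ is Gorenstein.

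In $\Sigma$ and in each fibre, $\{a=\zeta=0\}$ has codimension $2$. Its complement is the union of two smooth irreducible open sets that meet. The remaining assertions follow.
\end{proof}

\end{document}
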